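\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerations of the plane with torus action]{A short classification of the degenerations of the projective plane with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hausen, Kir\'aly and Wrobel on log terminal degenerations of the projective plane with a torus action. It is based on a degree formula in terms of source and sink and on two elementary diophantine facts.
\end{abstract}

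\maketitle

\section{Introduction}

This note presents a simpler proof of the classification~\cite{HKW} of the log terminal degenerations of $\PP_2$ carrying a non-trivial torus action. We work over $\CC$. A surface $X$ is a \emph{degeneration of $\PP_2$} if there is a proper flat analytic family over a disk with $X_0 \cong X$ and all other fibers isomorphic to $\PP_2$. The log terminal degenerations were investigated by Manetti~\cite{Ma}, and Hacking and Prokhorov~\cite{HP} identified them as deformations of certain weighted projective planes.

The classification is phrased in terms of \emph{Markov triples}, the solutions in positive integers of
\[
k_0^2+k_1^2+k_2^2 = 3k_0k_1k_2 .
\]
Each of them gives a \emph{toric Markov surface} $\PP_{(k_0^2,k_1^2,k_2^2)}$. Markov triples $(k_1,k_2,l_1)$ and $(k_1,k_2,l_2)$ are \emph{adjacent} if $l_2 = 3k_1k_2-l_1$. By Vieta's formulas, a pair of adjacent triples amounts to positive integers $k_1,k_2,l_1,l_2$ with
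\begin{equation}\label{eq:adj}
l_1+l_2 = 3k_1k_2, \qquad l_1l_2 = k_1^2+k_2^2 .
\end{equation}
It gives the \emph{Markov $\CC^*$-surface}
\[
X(k_1,k_2,l_1,l_2) := V\bigl(T_1T_2+T_3^{l_1}+T_4^{l_2}\bigr) \subseteq \PP_{(k_1^2,k_2^2,l_2,l_1)},
\]
on which $\CC^*$ acts with the weights $(1,-1,0,0)$; compare also~\cite{Ha}. Here is the result, which comprises \cite[Theorems~5.4 and~5.5]{HKW}.

\begin{thm}[Hausen, Kir\'aly, Wrobel]\label{thm:main}
For a log terminal, rational, projective surface $X$ on which a torus acts non-trivially, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\PP_2$ degenerates to $X$.
\item[(ii)] $\rho(X)=1$ and $\K_X^2=9$.
\item[(iii)] $X$ is isomorphic to a toric Markov surface or to a Markov $\CC^*$-surface.
\end{enumerate}
If $X$ is a non-toric $\CC^*$-surface with these properties, then the isomorphism in~{\rm(iii)} can be chosen equivariant, and the orders of the local class groups of the two elliptic fixed points determine the surface $X$.
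\end{thm}

The main point is ``(ii)$\Rightarrow$(iii)''. The proof in~\cite{HKW} uses the description of $\CC^*$-surfaces by defining matrices and Cox rings. It excludes non-cyclic singularities by running through the list of log terminal matrix types from~\cite{HHHS}, two of which are worked out there as samples. The remaining surfaces are treated via their toric degenerations. The sequel~\cite{HK} extends this second step to all integral degrees, assuming the singularities to be cyclic.

We work instead with two numbers $\chi$, $m$ attached to the source and to the sink of the action. A non-cyclic singularity contributes at most $1/2$ to $\K_X^2$. This one estimate leaves two configurations, and both lead to the unsolvable equation $(a+b)^2=9abc$. The hypersurface is then read off from the divisors of three rational functions. Cox rings, the list of matrix types, toric degenerations and the computation of Gorenstein indices are no longer needed. Nor do we use the theorems of~\cite{Ma} by which \cite{HKW} links (i) to (ii) and~(iii).

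Apart from textbook material, we quote two general results: Mumford's local description of torus actions of complexity one (Theorem~\ref{thm:mumford}) and the globalization of local smoothings on del Pezzo surfaces (Theorem~\ref{thm:smoothing}). No statement of~\cite{HKW} is used; the ideas we owe to that paper are pointed out in Remark~\ref{rem:credit}.

\section{The toric Markov surfaces}

This section settles the toric case and supplies all the arithmetic we need; see~\cite{CLS} for toric geometry. We write $\frac1n(q_1,q_2)$ for the quotient of $\CC^2$ by the $n$-th roots of unity acting with the weights $q_1,q_2$. A \emph{Wahl singularity} is one of type $\frac{1}{k^2}(1,pk-1)$ with $\gcd(p,k)=1$. Multiplying the weights by the inverse of $q_1$ modulo $k^2$, we see that $\frac{1}{k^2}(q_1,q_2)$ is of this type whenever
\begin{equation}\label{eq:wahl}
q_1+q_2 \equiv ck \pmod{k^2} \qquad \text{with } q_1,\ q_2,\ c \text{ coprime to } k .
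\end{equation}

\begin{prop}\label{prop:toric}
A projective toric surface $Z$ with $\rho(Z)=1$ satisfies $\K_Z^2=9$ if and only if it is a toric Markov surface. In this case, $-\K_Z$ is ample and $Z$ has at most Wahl singularities.
\end{prop}

The first part of the following lemma is known, see~\cite[Section~2]{HK}. We prove it by the classical descent of Markov and Hurwitz. The second part is for use in Section~\ref{sec:proof}.

\begin{lem}\label{lem:arith}
For solutions in positive integers, the following holds.
\begin{enumerate}
\item[(i)] If $(w_0+w_1+w_2)^2=9w_0w_1w_2$, then the $w_i$ are pairwise coprime, they are not divisible by $3$, and they are the squares of the entries of a Markov triple.
\item[(ii)] The equation $(a+b)^2=9abc$ has no solution.
\end{enumerate}
In particular, the entries of any Markov triple are pairwise coprime and prime to $3$.
\end{lem}

\begin{proof}
(i) A prime $p$ dividing two of the $w_i$ divides all three. Suppose that there are solutions divisible by $p$ and take one, $w_0\le w_1\le w_2$, with minimal sum $s$. As a quadratic equation for $w_2$, our equation has the second root
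\[
w_2' = 9w_0w_1-2(w_0+w_1)-w_2 = (w_0+w_1)^2/w_2 ,
\]
a positive integer divisible by $p$. Minimality gives $w_2\le w_2'$, hence $w_2\le w_0+w_1$. So $s\le 4w_1$ and $s\le 3w_2$. Now $9w_0w_1w_2=s^2\le 12w_1w_2$ forces $w_0=1$, a contradiction.

Thus the entries of any solution are pairwise coprime. Their product is a square, so each of them is a square, and the square roots form a Markov triple. Modulo~$3$, the $w_i$ are $0$ or $1$, not all $0$, and have sum $0$. Hence they are all $1$.

(ii) The number $a/b$ is a positive rational root of $T^2+(2-9c)T+1$. Therefore it equals $1$, and $4=9c$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
Let $v_0,v_1,v_2$ be the primitive ray generators of the fan and $D_0,D_1,D_2$ the toric curves. For $\{h,i,j\}=\{0,1,2\}$, set $w_h:=|\det(v_i,v_j)|$. Then $D_i\cdot D_j=1/w_h$, and $\rho(Z)=1$ implies $D_h^2=w_h/(w_iw_j)$. Thus the ample divisor $-\K_Z=D_0+D_1+D_2$ satisfies
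\[
\K_Z^2=\frac{(w_0+w_1+w_2)^2}{w_0w_1w_2}.
\]
For a toric Markov surface this equals $9$. Conversely, if it equals $9$, then Lemma~\ref{lem:arith} gives $w_i=k_i^2$ for a Markov triple $(k_0,k_1,k_2)$. As the $w_i$ are coprime, the $v_i$ generate the lattice, so $Z=\PP_{(k_0^2,k_1^2,k_2^2)}$. The affine charts are $\frac{1}{k_h^2}(k_i^2,k_j^2)$, and they satisfy~\eqref{eq:wahl} with $c=3k_ik_j$.
\end{proof}

\section{$\CC^*$-surfaces of Picard number one}

The goal of this section is the degree formula of Proposition~\ref{prop:degree}. By a \emph{$\CC^*$-surface} we mean a normal surface with an effective $\CC^*$-action.

Let $X$ be a rational projective $\CC^*$-surface. Its function field is $\CC(y,z)$ with $y$ invariant and $z$ of weight one. Let $\tilde X$ be the normalized closure of the graph of $y$ in $X\times\PP_1$, with the projections
\[
\sigma\colon \tilde X\to X, \qquad \pi\colon \tilde X\to\PP_1 .
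\]
Set $y_p:=y-p$ for $p\in\CC$ and $y_\infty:=1/y$. The following is the surface case of \cite[Chapter~IV, \S1]{KKMS}; see~\cite[Section~1]{Vo} for a summary.

\begin{thm}[Mumford]\label{thm:mumford}
Over a neighbourhood of any $p\in\PP_1$, the fibration $\pi$ coincides with $y_p\colon Z_p\to\CC$, where $Z_p$ is a toric surface having $y_p,z$ as a basis of characters and a fan with support $\{(l,d);\ l\ge0\}$. For all but finitely many $p$, the rays are generated by $(0,\pm1)$ and $(1,0)$.
\end{thm}

\begin{rem}\label{rem:facts}
We spell out the standard consequences. Call a fiber of $\pi$ \emph{special} if it is reducible or non-reduced, and let $F$ be a general fiber.
\begin{enumerate}
\item[(a)] The surface $\tilde X$ is $\QQ$-factorial. The rays through $(0,\pm1)$ give disjoint sections $E^\pm$ of $\pi$. Every other invariant curve lies in a fiber, and $\sigma$ is finite on fibers. So $\sigma$ contracts at most $E^+$ and $E^-$. The image of a contracted section is called an \emph{elliptic fixed point}.
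\item[(b)] The fiber over $p$ is a chain of $n_p$ curves leading from $E^+$ to $E^-$. As for any $\PP_1$-fibration, $\rho(\tilde X)=2+\sum(n_p-1)$.
\item[(c)] A fiber component $D$ corresponds to a primitive vector $(l_D,d_D)$, where $l_D>0$ is its multiplicity in the fiber. If $D$ meets $E^\pm$, then $F\cdot E^\pm=1$ gives $D\cdot E^\pm=1/l_D$. The divisors of $z$ and of the form $dy\wedge dz/z$ yield
\[
\dv(z)=E^+-E^-+\sum d_DD, \qquad \K_{\tilde X}+E^++E^-\sim -2F+\sum(l_D-1)D .
\]
\item[(d)] After multiplying $z$ by a rational function of $y$, we have $d_D=0$ for all non-special fibers $D$ over $\CC$. If there are at most two special fibers, we can place them over $0$ and $\infty$. Then $\tilde X=Z_0\cup Z_\infty$ is toric, and so is $X$ by~(a).
\end{enumerate}
\end{rem}

\begin{constr}[the numbers $m^\pm$ and $\chi^\pm$]\label{constr:data}
Let $X$ be a non-toric, log terminal, rational, projective $\CC^*$-surface with $\rho(X)=1$. By (a) and (b), up to inverting the action, we are in one of two cases:
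\begin{itemize}
\item \emph{parabolic}: $\sigma$ contracts only $E^-$, and all fibers are irreducible;
\item \emph{elliptic}: $\sigma$ contracts $E^+$ and $E^-$, one fiber has two components, and all others are irreducible.
\end{itemize}
By (d), there are at least three special fibers. Place one of them over $\infty$, in the elliptic case the reducible one. Let $D^\pm$ be its component meeting $E^\pm$, with vector $(l^\pm,d^\pm)$; so $D^+=D^-$ in the parabolic case. The other special fibers are supported on curves $D_1,\dots,D_r$ with vectors $(l_i,d_i)$, where
\[
r\ge2, \qquad 2\le l_1\le\dots\le l_r .
\]
Normalize $z$ as in (d) and set
\[
m^\pm:=\pm\Bigl(\frac{d^\pm}{l^\pm}+\sum_{i=1}^r\frac{d_i}{l_i}\Bigr),
\qquad
\chi^\pm:=2-\Bigl(1-\frac1{l^\pm}\Bigr)-\sum_{i=1}^r\Bigl(1-\frac1{l_i}\Bigr).
\]
Note that $m^++m^-=\delta/(l^+l^-)$ holds with the integer $\delta:=d^+l^--d^-l^+$.
\end{constr}

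More general degree formulas and log terminality criteria can be found in~\cite{HHS} and~\cite{LS}. The part we need has a quick direct proof.

\begin{prop}\label{prop:degree}
In Construction~\ref{constr:data}, every contracted section $E^\pm$ has $m^\pm>0$ and $\chi^\pm>0$. In the parabolic case, $\K_X^2=(\chi^-+m^-)^2/m^-$. In the elliptic case,
\begin{equation}\label{eq:degree}
\K_X^2
=\frac{(\chi^+)^2}{m^+}+\frac{(\chi^-)^2}{m^-}-\frac{(\chi^+-\chi^-)^2}{m^++m^-}
=\frac{(\chi^+m^-+\chi^-m^+)^2}{m^+m^-(m^++m^-)} .
\end{equation}
\end{prop}

\begin{proof}
Put $L:=\K_{\tilde X}+E^++E^-$. Intersecting the two formulas of Remark~\ref{rem:facts}(c) with $E^\pm$ gives
\[
(E^\pm)^2=-m^\pm, \qquad L\cdot E^\pm=-\chi^\pm .
\]
Write $\sigma^*\K_X=L-a^+E^+-a^-E^-$ with the log discrepancies $a^\pm>0$. If $E^\pm$ is contracted, then its self intersection is negative, so $m^\pm>0$, and $\sigma^*\K_X\cdot E^\pm=0$ gives $\chi^\pm=a^\pm m^\pm>0$.

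In the parabolic case, $L$ is numerically a multiple of $F$, and we have $a^+=1$, $\chi^+=\chi^-$ and $m^+=-m^-$. Hence $\K_X^2=2\chi^-+m^-+(\chi^-)^2/m^-$.

In the elliptic case, $\K_X^2=L^2+(\chi^+)^2/m^++(\chi^-)^2/m^-$. The classes of $E^+$, $E^-$, $F$ form a basis of $N^1(\tilde X)_\QQ$. Since $L\cdot F=0$, the class of $L$ is a linear combination of $F$ and $G:=E^+-E^-$. From $F^2=F\cdot G=0$ we get
\[
L^2=\frac{(L\cdot G)^2}{G^2}=-\frac{(\chi^+-\chi^-)^2}{m^++m^-}.
\]
This is the first equality of~\eqref{eq:degree}. Passing to a common denominator gives the second.
\end{proof}

\section{The Markov $\CC^*$-surfaces}

We check that the Markov $\CC^*$-surfaces share the properties listed in Proposition~\ref{prop:toric}. Then we show how to recognize them from the data of Construction~\ref{constr:data}.

\begin{prop}\label{prop:markov}
The surface $X=X(k_1,k_2,l_1,l_2)$ is normal and rational, $-\K_X$ is ample and $\K_X^2=9$. It is smooth outside its elliptic fixed points $[1,0,0,0]$ and $[0,1,0,0]$. These are at most Wahl singularities, with local class groups of order $k_1^2$ and~$k_2^2$.
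\end{prop}

\begin{proof}
By Lemma~\ref{lem:arith}, $k_1$ is coprime to $k_2$ and each $l_i$ is coprime to $3k_1k_2=l_1+l_2$. So the four weights are pairwise coprime. The affine cone over $X$ is irreducible and smooth outside the origin. Hence $X$ is normal, and smooth at all points with at least two non-zero coordinates. This leaves the two points of the statement. On the chart $T_i\ne0$, $i=1,2$, the equation eliminates $T_{3-i}$, so the chart is $\frac{1}{k_i^2}(l_2,l_1)$, and all its orbits have the origin in their closure. Condition~\eqref{eq:wahl} holds with $c=3k_{3-i}$. Finally, adjunction and~\eqref{eq:adj} give $\mathcal O_X(-\K_X)=\mathcal O_X(3k_1k_2)$, whence
\[
\K_X^2=(3k_1k_2)^2\,\frac{l_1l_2}{k_1^2k_2^2l_2l_1}=9. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:recognize}
In the elliptic case of Construction~\ref{constr:data}, assume $r=2$, $l^\pm=1$ and $\K_X^2=9$. Then $X$ is equivariantly isomorphic to a Markov $\CC^*$-surface.
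\end{prop}

\begin{proof}
We first find the Markov triples. We have $\chi^\pm=1/l_1+1/l_2$, and the numbers $w^\pm:=l_1l_2m^\pm$ are positive integers. The identities $m^++m^-=\delta$ and~\eqref{eq:degree} read
\begin{equation}\label{eq:w}
w^++w^-=\delta l_1l_2, \qquad \delta(l_1+l_2)^2=9w^+w^- .
\end{equation}
Consequently,
\[
(w^++w^-+\delta l_1^2)^2=\delta^2l_1^2(l_1+l_2)^2=9w^+w^-\delta l_1^2 .
\]
By Lemma~\ref{lem:arith}(i), we can write $w^-=k_1^2$ and $w^+=k_2^2$, and $\delta$ is coprime to $9w^+w^-$. Since $\delta$ divides this number, $\delta=1$. Now~\eqref{eq:w} is~\eqref{eq:adj}. As seen in the previous proof, this implies $\gcd(l_1,l_2)=1$.

Next we construct the isomorphism. We may assume that $D_1$ and $D_2$ lie over $0$ and $-1$. Keeping the names of the curves, we have on $X$
\begin{gather*}
\dv(y)=l_1D_1-D^+-D^-, \qquad \dv(1+y)=l_2D_2-D^+-D^-,\\
\dv(z)=d^+D^++d^-D^-+d_1D_1+d_2D_2, \qquad \text{where } d^-=d^+-1 .
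\end{gather*}
Choose integers $a,b$ with $al_2+bl_1=1$ and set $H:=aD_1+bD_2$. The first two relations give $D_1\sim l_2H$, $D_2\sim l_1H$ and $D^++D^-\sim l_1l_2H$. Then the third gives
\[
D^-\sim(d^+l_1l_2+d_1l_2+d_2l_1)H=k_2^2H, \qquad\text{hence}\qquad D^+\sim k_1^2H .
\]
Take rational functions $f_1,f_2,f_3,f_4$ with the divisors $D^+-k_1^2H$, $D^--k_2^2H$, $D_1-l_2H$, $D_2-l_1H$. Comparing divisors and rescaling $f_3$, $f_4$, $z$, we obtain
\begin{equation}\label{eq:yz}
y=\frac{f_3^{l_1}}{f_1f_2}, \qquad -1-y=\frac{f_4^{l_2}}{f_1f_2}, \qquad z=f_1^{d^+}f_2^{d^-}f_3^{d_1}f_4^{d_2},
\end{equation}
where all three monomials have degree zero for the weights $(k_1^2,k_2^2,l_2,l_1)$. In particular, $f_1f_2+f_3^{l_1}+f_4^{l_2}=0$. Our four curves have no common point: $D_1$ and $D_2$ meet only in the points $\sigma(E^\pm)$, and $\sigma(E^\pm)\notin D^\mp$. So we have a morphism
\[
\varphi=[f_1,f_2,f_3,f_4]\colon\ X\to X(k_1,k_2,l_1,l_2).
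\]
By~\eqref{eq:yz}, $y$ and $z$ are pullbacks of rational functions of $\CC^*$-weight $0$ and $d^+-d^-=1$. Thus $\varphi$ is birational and equivariant. It contracts no curve, as $\rho(X)=1$. Its target is normal, so it is an isomorphism by Zariski's main theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We show that degree nine forces the situation of Proposition~\ref{prop:recognize}. After that we turn to degenerations and assemble the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:unbranched}
In Construction~\ref{constr:data}, assume $\K_X^2=9$. Then we are in the elliptic case with $r=2$ and $l^\pm=1$.
\end{prop}

\begin{proof}
Call a contracted section $E^\pm$ \emph{branched} if at least three of $l^\pm,l_1,\dots,l_r$ exceed one. In the parabolic case $E^-$ is branched, and in the elliptic case a non-branched $E^\pm$ has $r=2$ and $l^\pm=1$. So we must show that no section is branched.

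Consider a branched section and drop the sign. Because of $\chi>0$, exactly three of the multiplicities exceed one, and they form one of the triples
\[
(2,2,n),\quad (2,3,3),\quad (2,3,4),\quad (2,3,5),
\qquad\text{with}\qquad
\chi=\tfrac1n,\ \tfrac16,\ \tfrac1{12},\ \tfrac1{30}.
\]
Each time, $m$ is an integral multiple of $\chi$; for $(2,2,n)$, note that two reduced fractions with denominator $2$ add up to an integer. Thus there are integers $n\ge2$ and $u\ge1$ with
\begin{equation}\label{eq:branched}
\chi=\frac1n, \qquad m=\frac un, \qquad \frac{\chi^2}{m}=\frac1{nu}\le\frac12 .
\end{equation}

In the parabolic case, Proposition~\ref{prop:degree} now gives $(1+u)^2=9un$, contradicting Lemma~\ref{lem:arith}(ii).

In the elliptic case, suppose by symmetry that $E^-$ is branched, with $n,u$ as in~\eqref{eq:branched}. The first expression in~\eqref{eq:degree} shows $(\chi^+)^2/m^+>8$. Hence $E^+$ is not branched. So $r=2$, $l^+=1$ and $m^+=w/(l_1l_2)$ with a positive integer $w$, and
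\[
8<\frac{(\chi^+)^2}{m^+}=\frac{(l_1+l_2)^2}{wl_1l_2}\le 3+\frac{l_2}{l_1}.
\]
Therefore $l_2>5$, and the triple $(l^-,l_1,l_2)$ of $E^-$ must be $(2,2,n)$. We arrive at
\[
\chi^+=\frac12+\frac1n, \qquad m^+=\frac{w}{2n}, \qquad m^++m^-=\frac\delta2, \qquad
\chi^+m^-+\chi^-m^+=\frac{u+\delta}{2n}.
\]
The second expression in~\eqref{eq:degree} gives $(u+\delta)^2=9u\delta w$, again contradicting Lemma~\ref{lem:arith}(ii).
\end{proof}

The next statement goes back to B\u adescu~\cite{Ba} and Manetti~\cite{Ma}. It can be seen directly by moving curves into a nearby fiber.

\begin{prop}\label{prop:numerics}
If a log terminal projective surface $X$ is a degeneration of $\PP_2$, then $\rho(X)=1$ and $\K_X^2=9$.
\end{prop}

\begin{proof}
Represent any two very ample classes by smooth curves $A,B$ avoiding the singular points. Let $U$ be a relatively compact open neighbourhood of $A\cup B$ in the smooth locus of $X$. By flatness, the family is a submersion along this locus. Integrating a lift of a constant vector field on the disk, we obtain for small $t\ge0$ a smooth family of differentiable open embeddings $j_t\colon U\to X_t$, where $j_0$ is the inclusion. By continuity, $j_t$ respects the orientations and the first Chern classes. Fix a small $t>0$ and let $a,b\in\ZZ$ be the degrees of the cycles $j_t(A)$, $j_t(B)$ in $X_t\cong\PP_2$. Then
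\[
A^2=a^2, \qquad A\cdot B=ab, \qquad B^2=b^2, \qquad \K_X\cdot A=-3a .
\]
In particular, $a\ne0$. The divisor $bA-aB$ is orthogonal to $A$ and has square zero, so it is numerically trivial by the Hodge index theorem. Very ample classes span $N^1(X)$, hence $\rho(X)=1$. It follows that $\K_X^2=(\K_X\cdot A)^2/A^2=9$.
\end{proof}

For the opposite direction, we quote a general fact of deformation theory from \cite[Sections~2.2 and~3]{HP}. It is independent of the classification results of that paper: Wahl singularities have explicit local smoothings, and these globalize because $H^2(X,T_X)=0$.

\begin{thm}\label{thm:smoothing}
A projective surface $X$ with at most Wahl singularities and $-\K_X$ ample is the central fiber of a proper flat family $\mathcal X$ over a disk such that all other fibers are smooth and $\K_{\mathcal X}$ is $\QQ$-Cartier.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
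Proposition~\ref{prop:numerics} is ``(i)$\Rightarrow$(ii)''.

Assume (ii). If $X$ is toric, then Proposition~\ref{prop:toric} gives (iii). Otherwise, take a one-dimensional subtorus acting non-trivially and divide by the kernel of its action. This turns $X$ into a $\CC^*$-surface as in Construction~\ref{constr:data}. Propositions~\ref{prop:unbranched} and~\ref{prop:recognize} give (iii), with an equivariant isomorphism.

Assume (iii). By Propositions~\ref{prop:toric} and~\ref{prop:markov}, we have $\K_X^2=9$ and Theorem~\ref{thm:smoothing} applies. As $\K_{\mathcal X}$ is $\QQ$-Cartier, $-\K_{X_t}$ is ample with $\K_{X_t}^2=9$ for small $t$. The only smooth del Pezzo surface of degree nine is $\PP_2$, so (i) holds.

Finally, by Proposition~\ref{prop:markov}, the local class group orders of the elliptic fixed points of $X(k_1,k_2,l_1,l_2)$ are $k_1^2$ and $k_2^2$. They determine $\{l_1,l_2\}$ by~\eqref{eq:adj}, and hence the surface.
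\end{proof}

\begin{rem}\label{rem:credit}
Two arithmetic ideas above originate in~\cite{HKW}. The triple $(w^-,w^+,\delta l_1^2)$ in the proof of Proposition~\ref{prop:recognize} appears there as the weight vector of a toric degeneration of $X$. Combining size estimates with a diophantine obstruction is also the strategy of \cite[Proposition~5.1]{HKW}, where one case is excluded because $c(9c-4)$ is never a square for $c \in \ZZ_{>0}$. This fact is equivalent to Lemma~\ref{lem:arith}(ii).
\end{rem}

\end{document}
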